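\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
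\DeclareMathOperator{\coker}{coker}
\begin{document}

\title[Bridgeland walls and stable base loci on an arbitrary surface]{Bridgeland walls and the stable base locus decomposition of moduli spaces of sheaves on an arbitrary surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the stable base loci of Le Potier's determinant line bundles on moduli spaces of sheaves of any positive rank over any smooth projective surface. For every Bridgeland wall whose radius exceeds a constant independent of $c_2$, the stable base locus of the corresponding divisor is the locus of unstable sheaves. This extends the conjecture of Arcara, Bertram, Coskun and Huizenga from the plane to all surfaces and all positive ranks. We show that the condition on the radius cannot be removed. We also show that, in the range of the theorem, the Bridgeland moduli spaces need not be birational models of the moduli space of sheaves.
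\end{abstract}

\maketitle

\section{Introduction}

This paper studies stable base loci on the moduli spaces of sheaves of an arbitrary smooth projective surface $X$. Fix an ample divisor $H$, and let $M(\xi)$ be the moduli space of Gieseker semistable sheaves with fixed determinant and Chern character $\xi$ of rank $r\ge1$. Le Potier's determinant line bundles give a line of divisor classes $D_s$ on $M(\xi)$, which are ample for $s\gg0$. On the Hilbert scheme of points $X^{[n]}$ these are the classes $sH-\frac12B$, where $B$ is the locus of nonreduced schemes. The same parameter $s$ indexes the nested semicircles that are the numerical Bridgeland walls for $\xi$. We write $\sigma_s$ for the stability condition at the top of such a semicircle and $\alpha(s)$ for its radius, so that
\[
\alpha(s)^2=\tfrac2r\,\chi(\xi(sH))-2\chi(\OO_X)+\tfrac14K_X^2 .
\]

On the plane, Leal, Lozano Huerta and Ryan \cite{LLR} study the stable base locus decomposition (SBLD) by reading destabilizing objects off minimal free resolutions. The principle that destabilizing objects govern base loci goes back to a conjecture of Arcara, Bertram, Coskun and Huizenga for $\PP^{2[n]}$ \cite{ABCH}. It makes sense on every surface.

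\textbf{Question 1:} \textit{Is the stable base locus of $D_s$ the locus of $\sigma_s$-unstable sheaves?}

For $\PP^2$, the correspondence between walls was proved by Li and Zhao \cite{LZ}, after the cases of monomial schemes \cite{CH1} and of the effective cone \cite{CHW}. Wall-crossing is also known to control the birational geometry of $M(\xi)$ on K3, abelian and Enriques surfaces \cite{BM2,YY,NY}. On an arbitrary surface, the earlier results concern the largest wall. They identify it with an edge of the nef cone when $c_2\gg0$ \cite{BHL,CH2}. The results that treat all walls rest on a positive answer to a second question.

\textbf{Question 2:} \textit{Are the moduli spaces of $\sigma_s$-semistable objects birational models of $M(\xi)$?}

Our first result answers Question 1 for all walls except those of bounded radius. The precise statement is Theorem \ref{main}.

\begin{thmA}
Fix $X$, $H$, a rank $r\geq 1$ and a determinant. There is a constant $\alpha_0$, independent of $c_2$, with the following property. For every rational $s$ with $\alpha(s)\ge\alpha_0$, the stable base locus of $D_s$ is the locus of $\sigma_s$-unstable sheaves, and it is a proper subset of $M(\xi)$.
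\end{thmA}

The hypothesis says only that $\chi(\xi(sH))$ exceeds a constant. The radius of the largest wall grows linearly in $c_2$, whereas the excluded walls occupy an interval of values of $s$ of length $O(c_2^{-1/2})$. Define $s_0$ by $\alpha(s_0)=\alpha_0$. The following consequence combines Corollary \ref{cor:sbld} and Proposition \ref{window}. It does not require $M(\xi)$ to be a Mori dream space.

\begin{coro}
For $s>s_0$, the stable base locus of $D_s$ changes at finitely many rational values of $s$, namely at the Bridgeland walls that destabilize a sheaf of $M(\xi)$. On $X^{[n]}$, the number $s_0$ lies within a distance independent of $n$ of the edge of the effective cone.
\end{coro}

Our second result shows that a bound on the radius is necessary. It also shows that Question 2 has a negative answer well inside the range of Theorem A. See Theorems \ref{fail} and \ref{excess}.

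\begin{thmB}
Let $X\subset\PP^3$ be a smooth surface of degree $e\ge7$.
\begin{enumerate}
\item[(a)] For infinitely many $n$ there are $Z\in X^{[n]}$ and $s$ such that $\cI_Z$ is $\sigma_s$-unstable, but $Z$ is not in the stable base locus of $D_s$.
\item[(b)] For $n\gg0$ there is an $s$ with $\alpha(s)\sim\frac12\sqrt n$ for which the moduli space of $\sigma_s$-stable objects of character $(1,0,-n)$ has dimension at least $\frac{e-2}{2}n-O(\sqrt n)>2n$.
\end{enumerate}
\end{thmB}

The main task in Theorem A is to put an unstable sheaf $U$ in the base locus. One usually does this with a dual curve, and \cite{LLR} points out how hard such curves can be to find. We instead degenerate $U$ to the direct sum $F\oplus W$ of its destabilizing subobject and quotient. As in the Hilbert--Mumford criterion, a section that is nonzero at $U$ acquires a pole at $F\oplus W$. This is impossible if, near $F\oplus W$, the complexes that are not semistable sheaves have codimension at least two.

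By Theorem B(b), no such estimate holds on the whole moduli stack. However, the objects responsible for the failure need many local generators along some curve, and $F\oplus W$ needs few. We prove the estimate on the open substack of objects with few generators. It has to be uniform, because the rank of $F$ can be of order $\sqrt{c_2}$.

The other inclusion comes from the positivity of the Bayer--Macr\`i divisor \cite{BM1}. The ampleness of this divisor was proved very recently in \cite{MY} and \cite{NTT}. We need ampleness only when $s$ lies exactly on a wall, and in Theorem B(a). In connection with Theorem B, Rezaee \cite{Re} found a failure of the correspondence with the minimal model program for curves in $\PP^3$. Reducible Bridgeland moduli spaces for the class of a point on a surface appear in \cite{Vi}.

\section*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:main} proves Theorem A. The dimension estimate occupies \S\ref{ss:filt}--\S\ref{ss:count}, and the theorem is deduced from it in \S\ref{ss:proof}. Section \ref{sec:hilb} treats Hilbert schemes and proves Theorem B. Section \ref{sec:ex} computes base loci from resolutions in two families of examples.

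\section{Preliminaries}\label{sec:prelim}

We work over $\CC$ and write $K=K_X$. Replacing $H$ by a multiple only rescales $s$, so we take $H$ very ample. We assume that $M(\xi)$ is nonempty and give it the reduced structure. The letter $c$ denotes a positive constant that depends only on $(X,H)$ and may change from line to line.

\subsection{Twisted Chern characters}
Let $h=H/\sqrt{H^2}$. On $H^\perp\subset \mathrm{NS}(X)_{\mathbb R}$ the formula $|p|^2=-p^2$ defines a Euclidean norm. Write $K=kh+K^\perp$ with $K^\perp\in H^\perp$. For $F\in D^b(X)$ and $s\in\mathbb R$, put
\[
\ch(F)\,e^{sH-K/2}=(r_F,\ t_Fh+p_F,\ d_F),\qquad p_F\in H^\perp .
\]
The class $p_\xi$ depends on neither $s$ nor $c_2$. Riemann--Roch gives $\chi(F(sH))=d_F+r_F(\chi(\OO_X)-K^2/8)$.

We always take $s$ in the half-line where $t_\xi>0$ and $d_\xi>0$. On this half-line, $\alpha=\alpha(s)=\sqrt{2d_\xi/r}$ increases from $0$ to $\infty$. Set
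\[
u_F=u_s(F)=d_F-\tfrac12\alpha^2r_F=\chi(F(sH))-\frac{r_F}{r}\chi(\xi(sH)).
\]
Then $u_s(\xi)=0$. The function $s\mapsto u_s(F)$ is affine with rational coefficients, and its derivative is a positive multiple of $rt_F-r_Ft_\xi$.

If $F$ is a slope-semistable torsion-free sheaf, or a shift of the derived dual of one, Bogomolov's inequality reads
\begin{equation}\label{bog}
2r_Fu_F\le t_F^2-\alpha^2r_F^2-|p_F|^2 .
\end{equation}
In terms of the symmetric pairing $\langle F,G\rangle=t_Ft_G-\alpha^2r_Fr_G-r_Fu_G-r_Gu_F$, the Euler form is
\begin{equation}\label{euler}
-\chi(G,F)=\langle F,G\rangle+p_F\cdot p_G+\tfrac k2(r_Gt_F-r_Ft_G)+\tfrac12K^\perp\cdot(r_Gp_F-r_Fp_G)-r_Fr_G\chi(\OO_X).
\end{equation}
Note that $r_Gt_F-r_Ft_G$ is an integer multiple of $1/\sqrt{H^2}$.

\subsection{Stability conditions}
Let $\cA_s$ be the tilted heart. Its objects $E$ have cohomology sheaves in degrees $-1$ and $0$. The sheaf $\cH^{-1}(E)$ is torsion-free with all Harder--Narasimhan slopes $t/r\le0$, and $\cH^0(E)$ modulo torsion has all slopes positive. For each $\alpha'>0$, the central charge $F\mapsto-d_F+\frac12\alpha'^2r_F+it_F$ on $\cA_s$ defines a stability condition $\sigma_{s,\alpha'}$ \cite{Br,AB}. We put $\sigma_s=\sigma_{s,\alpha(s)}$. This is the top of the numerical wall of radius $\alpha(s)$ \cite{Ma}.

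A nonzero object of $\cA_s$ with $t=0$ has $u_s>0$. An object $E\in\cA_s$ with $u_s(E)=0$ is $\sigma_s$-semistable if and only if $u_s(F)\le0$ for all subobjects $F$. These semistable objects form an abelian category $\cP_s$, closed under extensions. We use the following facts.

\begin{enumerate}
\item[(S1)] For $s\gg0$, the $\sigma_s$-semistable objects of character $\xi$ are the Gieseker semistable sheaves. For any $s_1$, finitely many characters occur among the subobjects in $\cP_{s_1}$ of objects of character $\xi$. For $s$ near $s_1$, an object of character $\xi$ is $\sigma_s$-semistable (resp.\ stable) if and only if it lies in $\cP_{s_1}$ and its proper nonzero subobjects in $\cP_{s_1}$ have $u_s\le0$ (resp.\ $u_s<0$). See \cite[\S9, \S14]{Br} and \cite{Ma}.
\item[(S2)] The $\sigma_s$-semistable objects of character $\xi$ form an open substack $\cM_s$, of finite type, of the stack of complexes. Stability is an open condition on it, and having a subobject in $\cP_s$ of a given character is a closed condition. The stack has a proper good moduli space $M_s$, whose points are the S-equivalence classes. A family over $\CC((z))$ extends over $\CC[[z]]$ after a finite base change. See \cite{AHH} and \cite[\S11, \S21]{BLM}.
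\item[(S3)] The Bayer--Macr\`i class on $M_s$ is nef \cite{BM1}, \cite[Theorem 21.25]{BLM}. It is in fact ample \cite[Theorem A]{MY}; see also \cite{NTT}.
\end{enumerate}

By (S1), the values of $s$ at which semistability changes are rational, and there are finitely many of them in any range $\alpha(s)\geq\alpha_0>0$. The Jordan--H\"older factors of a Gieseker semistable sheaf of character $\xi$ lie in $\cA_s$ and have $u_s=0$. Thus $\sigma_s$-semistability depends only on the point of $M(\xi)$.

\subsection{Determinant line bundles and base loci}
Fix $x\in X$. For $j=0,1$ let $w_j=\frac1r\chi(\xi(jH))[\OO_x]-[\OO_X(jH)]$, and for rational $s$ let $w_s=(1-s)w_0+sw_1$. Then $\chi(F\otimes w_s)=-u_s(F)$. A family $\cE$ of complexes of character $\xi$ gives a $\QQ$-line bundle $\lambda_s(\cE)=\det R\Gamma(X,\cE\otimes w_s)$ on its base.

The stable factors of a polystable object have $u_s=0$, so its automorphisms act trivially on $\lambda_s$. Hence $\lambda_s$ descends both to $M(\xi)$ and to $M_s$ \cite[Theorem 10.3]{Al}. On $M_s$ it is a positive multiple of the Bayer--Macr\`i class. On $M(\xi)$ it is, by definition, $D_s$. The class $D_s$ is affine in $s$ and ample for $s\gg0$ \cite[\S8.1]{HL}. Therefore the stable base locus $\BB(D_s)$, the common zero set of all sections of all multiples of $D_s$, can only shrink as $s$ increases.

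The next lemma is in the spirit of Langton's argument. Compare \cite{AHH} and \cite[\S2]{MY}.

\begin{lem}\label{compare}
Let $f:\cE'\to\cE$ be a morphism of families of character $\xi$ over $\CC[[z]]$ which is an isomorphism over $\CC((z))$. Let $Q\in D^b(X)$ be the direct image of its cone.
\begin{enumerate}
\item[(a)] The induced map $\lambda_s(\cE')\dashrightarrow\lambda_s(\cE)$ vanishes to order $-u_s(Q)$ at $z=0$.
\item[(b)] If $\cE'_0\in\cP_s$ and $\cE_0\in\cA_s\smallsetminus\cP_s$, this order is positive.
\end{enumerate}
\end{lem}

\begin{proof}
For a vector bundle $V$, the determinant of $R\Gamma(\cE'\otimes V)\to R\Gamma(\cE\otimes V)$ vanishes to order $\chi(Q\otimes V)$. This gives (a).

For (b), $z$ acts nilpotently on $Q$, and the cone of $z$ is the cone of $f_0$. The latter has $\cA_s$-cohomology only in degrees $-1$ and $0$. A nilpotent endomorphism of a nonzero object has nonzero kernel and nonzero cokernel. It follows that $Q\in\cA_s$, and we get an exact sequence
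\[
0\to\ker z\to\cE'_0\to\cE_0\to\coker z\to0 .
\]
Each quotient $\ker z^{i+1}/\ker z^i$ embeds in $\ker z\subset\cE'_0$, so $u_s(Q)\le0$. If equality held, all these quotients would lie in $\cP_s$. Then so would $Q$, $\coker z$ and $\cE_0$.
\end{proof}

\subsection{Counting dimensions}
Dimensions are taken in the stack of complexes \cite{Li}, so automorphisms count negatively. We say that a set of objects has dimension at most $b$ if it lies in a countable union of locally closed substacks of dimension at most $b$. Since $\CC$ is uncountable, this agrees with the usual notion for constructible sets. It allows us to fix all discrete invariants when proving a bound. The objects with $\ext^1(E,E)-\hom(E,E)\le b$ form a set of dimension at most $b$.

\begin{lem}\label{extensions}
Consider a set of dimension at most $a$ of pairs $(S,G)$ of objects of $\cA_s$, all satisfying $-\chi(G,S)+\ext^2(G,S)\le b$. The middle terms of the extensions $0\to S\to E\to G\to0$ form a set of dimension at most $a+b$.
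\end{lem}

\begin{proof}
The groups $\Ext^i(G,S)$ vanish unless $0\le i\le3$, so $\ext^1(G,S)-\hom(G,S)\le b$. Stratify so that all of them have constant dimension. Over a stratum, the extensions form a stack with fibers $[\Ext^1(G,S)/\Hom(G,S)]$. Passing to the middle term is injective on automorphism groups, so it cannot raise the dimension.
\end{proof}

We also need a Le Potier--Simpson type bound whose constant does not depend on the ranks.

\begin{lem}\label{hombound}
If $V,V'$ are slope-semistable torsion-free sheaves with $\mu_H(V)\ge\mu_H(V')$, then $\hom(V,V'\otimes K)\le c\,r_Vr_{V'}$.
\end{lem}

\begin{proof}
The sheaf $N=\cH om(V,V'\otimes K)$ is slope-semistable \cite[Theorem 3.1.4]{HL}, of slope at most $\mu=\max(K\cdot H,0)$. Let $N'\subset N$ be the subsheaf generated by the global sections, and let $C\in|H|$ be general. The bundle $N'|_C$ is globally generated of degree at most $\mu\rk N'$. Hence $h^0(N'(-j)|_C)\le(\mu+1)\rk N'$ for $j\ge0$. Since $H^0(N'(-j))=0$ for $j>\mu$, the restriction sequences give $h^0(N)\le(\mu+1)^2\rk N$.
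\end{proof}

\section{Base locus of $D_s$ via destabilizing objects}\label{sec:main}

Here is the precise form of Theorem A.

\begin{theorem}\label{main}
There is a constant $\alpha_0>0$, depending only on $X$, $H$, $r$ and $|p_\xi|$, such that the following holds for every rational $s$ with $\alpha(s)\ge\alpha_0$.
\begin{enumerate}
\item[(a)] If $U\in M(\xi)$ is $\sigma_s$-unstable, then $U\in\BB(D_s)$.
\item[(b)] If $U\in M(\xi)$ is $\sigma_s$-semistable, then $U\notin\BB(D_s)$. This part holds whenever $\alpha(s)>0$.
\item[(c)] Some $U\in M(\xi)$ is $\sigma_s$-semistable.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:sbld}
For $s>s_0$, the locus $\BB(D_s)$ changes exactly at the Bridgeland walls that destabilize a sheaf of $M(\xi)$. These are finitely many rational numbers. If $M(\xi)$ is irreducible, then $D_s$ is big for all $s>s_0$.
\end{cor}

\begin{proof}
The first two statements follow from (a), (b) and (S1). By (b) and (c), $D_{s'}$ is $\QQ$-effective for rational $s'\in(s_0,s)$. The class $D_s$ is a convex combination of $D_{s'}$ and an ample class.
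\end{proof}

Irreducibility holds if $r=1$ or $c_2\gg0$ \cite[Chapter 9]{HL}. The proof of the theorem rests on the following notion.

\begin{definition}
An object $E\in\cA_s$ is \emph{$R$-generated} if $\cH^0(E)$ is locally generated by at most $R$ elements away from finitely many points. An object of character $\xi$ is \emph{tame} if it is $(2t_\xi/\alpha)$-generated.
\end{definition}

These conditions are open in families. Indeed, the pairs $(E,x)$ with $\dim\cH^0(E)\otimes\CC(x)>R$ form a closed set, and we ask that its fiber over $E$ be finite. Let $\cM^{\rm tame}_s\subset\cM_s$ be the stack of tame semistable objects with our fixed determinant.

\begin{prop}\label{key}
If $\alpha(s)$ is large in terms of $X,H,r$ and $|p_\xi|$, then the objects that are not Gieseker semistable sheaves have codimension at least two in every irreducible component of $\cM_s^{\rm tame}$.
\end{prop}

We prove this by filtering an object and counting parameters for its factors. The one-dimensional factor and the factors of nonzero rank are treated separately.

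\subsection{A filtration of semistable objects}\label{ss:filt}

\begin{lem}\label{filtration}
Every nonzero $E\in\cP_s$ has a filtration in $\cA_s$ with factors $G_1,\dots,G_m$, starting from the subobject $G_1$, such that:
\begin{enumerate}
\item[(a)] a factor of positive rank is a slope-semistable torsion-free sheaf, a factor of negative rank is the shifted derived dual $V^\vee[1]$ of such a sheaf, and a factor of rank zero is a pure one-dimensional sheaf;
\item[(b)] all $t_{G_i}$ are positive, and the numbers $x_i=\alpha r_{G_i}/t_{G_i}$ satisfy $-1\le x_1<\dots<x_m\le1$.
\end{enumerate}
In particular $\alpha|r_E|\le t_E$. If $E$ is $R$-generated, so is the factor of rank zero.
\end{lem}

\begin{proof}
Let $T_0\subset\cH^0(E)$ be the maximal zero-dimensional subsheaf, and let $N$ be the kernel of $E\to\cH^0(E)/T_0$. Filter $\cH^0(E)/T_0$ by its torsion subsheaf, followed by the slope Harder--Narasimhan filtration of the quotient.

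Every nonzero subobject of $E$ has $t>0$, so $\Hom(\OO_x,N)=0$ for all $x$. Together with Serre duality, this gives $\Ext^i(\OO_x,N)=0$ for $i\ne1,2$. Thus $N$ is locally a map of vector bundles in degrees $-1,0$, with cokernel $T_0$. The dual map is injective and drops rank at finitely many points, so its cokernel is torsion-free. Hence $N=V^\vee[1]$ for a torsion-free sheaf $V$ with $V^*=\cH^{-1}(E)$. Dualizing the Harder--Narasimhan filtration of $V$ gives a filtration of $N$ in $\cA_s$.

The slopes decrease along the factors of negative rank, and also along those of positive rank. Since $t_{G_1}>0$, all $t_{G_i}$ are positive and the $x_i$ increase. If $r_{G_1}<0$, then $u_{G_1}\le0$ and \eqref{bog} give $x_1\ge-1$. If $r_{G_m}>0$, then $u_{G_m}\ge0$ gives $x_m\le1$. The last claim holds because, over a discrete valuation ring, a submodule needs no more generators than the module.
\end{proof}

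\subsection{The one-dimensional factor}
Dimension bounds for sheaves on nonreduced curves were obtained by Yuan \cite{Yu}. We need one that takes the number of generators into account. This is the only step of the estimate that uses tameness.

\begin{lem}\label{torsion}
Let $R\ge1$. The $R$-generated pure one-dimensional sheaves $T$ with $c_1(T)\equiv\tau h+p_T$ form a set of dimension at most
\[
\tau^2-\tfrac12|p_T|^2+c\tau+\tau\max(0,\ cR-\tau/4).
\]
\end{lem}

\begin{proof}
Let $\sum m_iC_i$ be the support cycle of $T$, with the $C_i$ integral and distinct. Put $\tau_i=h\cdot C_i$ and $\tau'=\sum(m_i-1)\tau_i$. Choose a component $C$, and let $\nu=\max(K\cdot C,0)+1$. Then $\nu\le c\,h\cdot C$. Among the quotients of $T$ that are torsion-free of rank one on $C$, choose $L$ with $\chi(L)$ minimal:
\[
0\to S\to T\to L\to0 .
\]
The sheaf $S$ is again pure and $R$-generated.

A nonzero map $T\to L\otimes K$ cannot vanish at $\nu$ general points of $C$, since its image would contradict the minimality of $\chi(L)$. Each point imposes at most $R$ conditions, so $\hom(T,L\otimes K)\le R\nu$. In the same way $\ext^2(L,L)=\hom(L,L\otimes K)\le\nu$, whence $\ext^1(L,L\otimes K)=\ext^1(L,L)\le C^2+\nu+1$. Applying $\Hom(-,L\otimes K)$ to the sequence gives
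\[
\ext^2(L,S)=\hom(S,L\otimes K)\le C^2+(R+1)\nu+1 .
\]
Also $-\chi(L,S)=C\cdot c_1(S)$. We now apply Lemma \ref{extensions} to bound the increase in dimension from $S$ to $T$.

Suppose that $C$ is not in the support of $S$. Then $\ext^2(L,S)=0$, and $L$ moves in dimension at most $C^2+\nu$. The increase is at most $C\cdot c_1(S)+C^2+c\,h\cdot C$.

Suppose that $C$ is in the support of $S$. Then $S$ determines $C$ up to finitely many choices. The compactified Jacobian of $C$ has dimension $p_a(C)$ \cite{AIK}, so $L$ moves in dimension $p_a(C)-1=\frac12(C^2+K\cdot C)$. The increase is at most $C\cdot c_1(S)+\frac32C^2+cR\,h\cdot C$.

Repeat the construction with $S$. Each $C_i$ occurs once in the first case and $m_i-1$ times in the second. The terms $C\cdot c_1(S)$ add up to $\frac12(c_1(T)^2-\sum m_iC_i^2)$. Since $C_i^2\le\tau_i^2$, the dimension is at most
\[
\tfrac12c_1(T)^2+\sum(m_i-\tfrac12)\tau_i^2+c\tau+cR\tau' .
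\]
Finally, $m_i(m_i-1)\le2(m_i-1)^2$ gives
\[
\tfrac12\tau^2-\sum(m_i-\tfrac12)\tau_i^2=\tfrac12\sum(m_i-1)^2\tau_i^2+\sum_{i<j}m_im_j\tau_i\tau_j\ge\tfrac14\tau\tau' .
\]
The lemma follows from $c_1(T)^2=\tau^2-|p_T|^2$ and $0\le\tau'\le\tau$.
\end{proof}

\subsection{The factors of nonzero rank}
Let $E\in\cP_s$ have character $\xi$, and suppose that its filtration has $m\ge2$ factors. Write $r_i,t_i,p_i,u_i$ for the invariants of $G_i$. Put $t=t_\xi$, $p=p_\xi$ and $\rho=\sum|r_i|$. Let $\tau$ be the value of $t_i$ on the factor of rank zero, or $0$ if there is none.

Write $j\succ i$ if either $r_i>0$ and $j>i$, or $r_i<0$ and $j<i$. In both cases $0<x_i/x_j<1$. Define symmetric weights by
\[
\omega_{ij}=1-x_ix_j\quad\text{if }x_ix_j\le0,\qquad
\omega_{ij}=\tfrac12(1-x_ix_j)+\tfrac12\Big(1-\frac{x_i}{x_j}\Big)\quad\text{if }j\succ i .
\]
The Euler form \eqref{euler} leads to the three sums
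\[
\Gamma=\sum_{i<j}\langle G_i,G_j\rangle,\qquad
\Lambda=\sum_{i<j}(r_jt_i-r_it_j),\qquad
\Pi=\sum_{i<j}(r_jp_i-r_ip_j).
\]
We compare them with the nonnegative quantities
\[
\Omega=\sum_{i<j}\omega_{ij}t_it_j,\qquad \Theta=\sum_{(i,j):\,j\succ i}\frac{r_i}{2r_j}|p_j|^2 .
\]

\begin{lem}\label{numerical}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $\Gamma\ge\Omega+\Theta$.
\item[(b)] $\alpha/\sqrt{H^2}\le\alpha\Lambda\le\Omega$, \ $\tau(t-\tau)\le\Omega$, \ and \ $\rho^2\le r^2+4\Omega/\alpha^2$.
\item[(c)] $\frac12K^\perp\cdot\Pi\le\Theta+\frac12|p|^2+\frac12\sum_{r_i\ne0}|p_i|^2+c\rho^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\sum u_i=0$, we have $\Gamma=\sum_{i<j}t_it_j(1-x_ix_j)+\sum_ir_iu_i$. Semistability gives $u_1+\dots+u_i\le0\le u_i+\dots+u_m$. Hence $r_iu_i\ge-\sum_{j\succ i}r_iu_j$ for each $i$. For $j\succ i$, multiply \eqref{bog} for $G_j$ by $r_i/2r_j>0$ to obtain
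\[
-r_iu_j\ge-t_it_j\,\frac{x_i}{2x_j}(1-x_j^2)+\frac{r_i}{2r_j}|p_j|^2 .
\]
Now use $1-x_ix_j-\frac{x_i}{2x_j}(1-x_j^2)=\omega_{ij}$.

(b) All $x_i$ lie in $[-1,1]$. Thus $1-x_ix_j\ge|x_i-x_j|$, and $1-x_i/x_j\ge|x_i-x_j|$ for $j\succ i$. For $i<j$ it follows that
\[
\omega_{ij}t_it_j\ge(x_j-x_i)t_it_j=\alpha(r_jt_i-r_it_j)\ge\alpha/\sqrt{H^2}.
\]
This proves the first claim. The second holds because $\omega_{ij}\ge1$ when $x_ix_j\le0$. For the third, let $r_+$ and $r_-$ be the sums of the $|r_i|$ over the factors of positive and of negative rank. The pairs with opposite signs give $\alpha^2r_+r_-\le\Omega$, and $\rho^2=r^2+4r_+r_-$.

(c) Using $\sum p_i=p$, we find
\[
\Pi=\sum_ir_i\Big(\sum_{j<i}p_j-\sum_{j>i}p_j\Big)=\sum_i|r_i|\Big(p-p_i-2\sum_{j\succ i}p_j\Big).
\]
Put $\kappa=|K^\perp|$. The claim follows from the Cauchy--Schwarz inequality and the bounds
\[
\tfrac{\kappa}2\rho|p|\le\tfrac12|p|^2+\tfrac{\kappa^2}8\rho^2,\qquad
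\tfrac\kappa2|r_i||p_i|\le\tfrac12|p_i|^2+\tfrac{\kappa^2}8r_i^2,\qquad
\kappa|r_i||p_j|\le\tfrac{r_i}{2r_j}|p_j|^2+\tfrac{\kappa^2}2r_ir_j .\qedhere
\]
\end{proof}

\subsection{The dimension count}\label{ss:count}

\begin{proof}[Proof of Proposition \ref{key}]
Let $E\in\cM_s^{\rm tame}$. If $m=1$, then $E$ is a slope-semistable torsion-free sheaf. Its saturated subsheaves of the same slope are subobjects in $\cA_s$ and so have $u_s\le0$. Thus $E$ is Gieseker semistable. It remains to bound the dimension $\delta$ of the set of $E$ with $m\ge2$ and given characters of the factors.

For $i\le j$ we claim that
\[
\ext^2(G_j,G_i)=\hom(G_i,G_j\otimes K)\le c|r_ir_j| .
\]
If both ranks are positive, this is Lemma \ref{hombound}. If both are negative, it is the same lemma after dualizing. Otherwise, for $i<j$, the object $G_j$ is a pure sheaf of larger dimension than $\cH^0(G_i)$, and the group vanishes. The claim excludes only the case $i=j$ with $r_i=0$, for which we use Lemma \ref{torsion} instead.

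In particular, a factor of nonzero rank moves in dimension at most $\langle G_i,G_i\rangle-|p_i|^2+cr_i^2$. For the factor of rank zero, apply Lemma \ref{torsion} with $R=2t/\alpha$. Some factor has positive rank, so $t-\tau\ge\alpha$. Also $cR-\tau/4\le2c(t-\tau)/\alpha$ once $\alpha\ge8c$. By Lemma \ref{numerical}(b), this factor therefore moves in dimension at most $\langle G_i,G_i\rangle-\frac12|p_i|^2+c\,\Omega/\alpha$.

Apply Lemma \ref{extensions} along the filtration, and use \eqref{euler} together with the identities
\[
\sum_i\langle G_i,G_i\rangle+\Gamma=\langle\xi,\xi\rangle-\Gamma,\qquad
\sum_{i<j}p_i\cdot p_j=\tfrac12\sum_i|p_i|^2-\tfrac12|p|^2 .
\]
We obtain
\[
\delta\le\langle\xi,\xi\rangle-\Gamma-\tfrac12|p|^2-\tfrac12\sum_{r_i\ne0}|p_i|^2+\tfrac k2\Lambda+\tfrac12K^\perp\cdot\Pi+c\rho^2+c\,\Omega/\alpha .
\]
Since $\langle\xi,\xi\rangle=-\chi(\xi,\xi)+|p|^2+r^2\chi(\OO_X)$, Lemma \ref{numerical} turns this into
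\[
\delta\le-\chi(\xi,\xi)+|p|^2+cr^2-(1-c/\alpha)\,\Omega,\qquad\text{where }\ \Omega\ge\alpha/\sqrt{H^2}.
\]
Let $q=h^1(\OO_X)$. For $\alpha$ large in terms of $X,H,r,|p|$, we conclude that $\delta\le-\chi(\xi,\xi)-q-2$.

We now bound the components from below. The group $\Ext^3(E,E)$ is dual to $\Hom(\cH^0(E),\cH^{-1}(E)\otimes K)$. It vanishes if $2\alpha>k$, because the source has slopes at least $\alpha$ and the target has slopes at most $k-\alpha$. A versal deformation space of $E$ is cut out by at most $\ext^2(E,E)$ equations in a smooth germ of dimension $\ext^1(E,E)$ \cite{Li}. Fixing the determinant imposes at most $q$ more equations. So every component of $\cM_s^{\rm tame}$ has dimension at least $-\chi(\xi,\xi)-q$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:proof}
We first record two properties of destabilizing sequences.

\begin{lem}\label{FW}
Let $0\to F\to U\to W\to0$ be exact in $\cP_{s_1}$, with $U\in M(\xi)$ and with $u_s(F)$ nonconstant in $s$.
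\begin{enumerate}
\item[(a)] For every extension $0\to W\to E\to F\to0$, the object $E$ lies in $\cM^{\rm tame}_{s_1}$.
\item[(b)] If $\alpha(s_1)$ is large in terms of $X,H,r$ and $|p_\xi|$, then $\Ext^1(F,W)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute all invariants at $s_1$.

(a) The cohomology sequence shows that $F$ is a torsion-free sheaf and that $\cH^0(W)$ is a quotient of $U$. So $E$ is $(r_F+r)$-generated. By Lemma \ref{filtration}, both $r_F$ and $r$ are at most $t_\xi/\alpha$.

(b) We have $\alpha|r_F|\le t_F$ and $\alpha|r_W|\le t_W$. Moreover $r_Ft_W\ne r_Wt_F$, because $u_s(F)$ is nonconstant. Hence
\[
\langle F,W\rangle=t_Ft_W-\alpha^2r_Fr_W\ge\alpha|r_Ft_W-r_Wt_F|\ge\alpha/\sqrt{H^2}.
\]
If $r_W\ge0$, then $r_F$ and $r_Fr_W$ are at most $r^2$. If $r_W<0$, then $r_F\le|r_Fr_W|\le\langle F,W\rangle/\alpha^2$. Let $c'$ denote constants depending on $X,H,r,|p_\xi|$. The terms of \eqref{euler} for $-\chi(F,W)$ that involve $H^\perp$ add up to
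\[
|p_F|^2+p_F\cdot\big(p_\xi-\tfrac r2K^\perp\big)+\tfrac12r_FK^\perp\cdot p_\xi\ge-c'(1+r_F).
\]
Thus $-\chi(F,W)\ge(1-c'/\alpha)\langle F,W\rangle-c'$, which is positive for large $\alpha$. Since $F$ is a sheaf, $\Ext^3(F,W)=0$ by Serre duality. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\alpha_0$ so that Proposition \ref{key} and Lemma \ref{FW}(b) hold for all radii at least $\alpha_0$.

(a) Let $U$ be $\sigma_s$-unstable. Decrease the parameter from $+\infty$ until $U$ stops being semistable. By (S1), we find a rational $s_1>s$ and an exact sequence $0\to F\to U\to W\to0$ in $\cP_{s_1}$ such that $u_{s'}(F)>0$ for $s'$ slightly less than $s_1$. This function of $s'$ is affine and vanishes at $s_1$, so $u_s(F)>0$.

Pull the extension back along multiplication by $z$ on $W\otimes\CC[[z]]$. This gives a family $\cE$ with special fiber $F\oplus W$, and a morphism $\cE\to U\otimes\CC[[z]]$ whose cone is $W$, placed on the special fiber. By Lemma \ref{compare}(a), the map $\lambda_s(\cE)\to\lambda_s(U\otimes\CC[[z]])$ vanishes to order $-u_s(W)=u_s(F)>0$. Therefore, if a section $\theta$ of a multiple of $D_s$ is nonzero at $U$, its pullback along $\cE$ has a pole at $z=0$.

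On the other hand, $\cE$ is an arc in $\cM^{\rm tame}_{s_1}$ by Lemma \ref{FW}(a). Lift it to a smooth affine chart on which the relevant multiple of $\lambda_s$ is trivial. Let $Y$ be a reduced irreducible component of the chart that contains the arc. Then $\theta$ is a regular function on the open subset of $Y$ parametrizing Gieseker semistable sheaves. This subset contains the generic point of the arc, and its complement has codimension at least two by Proposition \ref{key}. So $\theta$ extends to the normalization of $Y$ and is integral over $\OO(Y)$. Its pullback is then integral over $\CC[[z]]$ and has no pole. Hence $\theta(U)=0$.

(b) Let $M^\circ\subset M(\xi)$ be the open set of $\sigma_s$-semistable sheaves, with its morphism $\varphi:M^\circ\to M_s$. By (S3), some multiple of $\lambda_s$ has a section on $M_s$ that is nonzero at $\varphi(U)$. Let $\theta$ be its pullback to $M^\circ$.

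Consider an arc in $M(\xi)$ with generic point in $M^\circ$ and special point outside $M^\circ$. After a finite base change, it comes from a family $\cE$ of Gieseker semistable sheaves, and the generic fiber also extends to a $\sigma_s$-semistable family $\cE'$. The isomorphism of generic fibers becomes a morphism $\cE'\to\cE$ after multiplication by a power of $z$, which acts trivially on $\lambda_s$. The section $\theta$ is regular along $\cE'$. By Lemma \ref{compare}(b), it tends to zero along $\cE$.

Let $J$ be the ideal of $M(\xi)\smallsetminus M^\circ$, and let $\OO$ be the structure sheaf of the closure of $M^\circ$. In a local trivialization, the valuative criterion now shows that $\theta$ is integral over $\OO$ and lies in the radical of $J\OO[\theta]$. The module $\OO[\theta]/\OO$ is killed by a power of $J$. So a power of $\theta$ lies in $J\OO\cong J$. It therefore extends to a section on $M(\xi)$ that vanishes off $M^\circ$ and is nonzero at $U$.

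(c) We descend through the finitely many walls. Suppose that $\alpha(s_1)\geq\alpha_0$ and that some sheaf of $M(\xi)$ lies in $\cP_{s_1}$. Let $s$ be slightly less than $s_1$. For $E\in\cP_{s_1}$ of character $\xi$, let $\iota(E)$ be the lexicographic maximum of $(u_s(F)/t_F,\ t_F)$ over the nonzero subobjects $F\subset E$ in $\cP_{s_1}$, where $t_F$ is computed at $s_1$. By (S1) and (S2), $\iota$ takes finitely many values and is upper semicontinuous. Choose $U\in M(\xi)\cap\cP_{s_1}$ with $\iota(U)$ minimal. Let $F$ realize $\iota(U)$, and put $W=U/F$. Every nonzero subobject of $W$ has a smaller ratio $u_s/t$ than $F$.

Suppose that $U$ is $\sigma_s$-unstable, so that $u_s(F)>0$. Lemma \ref{FW} gives a nonsplit extension $0\to W\to E\to F\to0$ with $E\in\cM^{\rm tame}_{s_1}$. A subobject of $E$ whose ratio is at least that of $F$ meets $W$ trivially. It therefore embeds in $F$, and the embedding is proper because the extension does not split. Thus $\iota(E)<\iota(U)$. By Proposition \ref{key}, $E$ deforms to a sheaf $U'\in M(\xi)\cap\cP_{s_1}$ with $\iota(U')\le\iota(E)$. This contradicts the choice of $U$.
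\end{proof}

\begin{rmk}
Away from the walls, nefness is enough for (b). Let $\pi:Y\to M(\xi)$ be a blow-up centered off $M^\circ$ to which $\varphi$ extends, with exceptional divisor $N$. Let $A$ be ample on $M(\xi)$. For $0<\eta\ll\varepsilon$, the class $\varphi^*\lambda_s+\varepsilon\pi^*A-\eta N$ is ample. The argument of (b), applied to its sections, gives $U\notin\BB(D_s+\varepsilon A)$. Hence $U\notin\BB(D_{s'})$ for all $s'>s$. If $s'$ is not a wall, every $\sigma_{s'}$-semistable sheaf is $\sigma_s$-semistable for some $s<s'$.
\end{rmk}

\section{Walls of the Hilbert scheme $X^{[n]}$}\label{sec:hilb}

In this section $\xi=(1,0,-n)$, so that $D_s=sH-\frac12B$ and $s_0=\sqrt{2n/H^2}+O(1)$. We first show that $s_0$ is close to the edge of the effective cone. The argument is a version of Kouvidakis' bound for symmetric products of curves \cite{Ko}.

\begin{prop}\label{window}
If $n\geq 2$ and $D_s$ is $\QQ$-effective on $X^{[n]}$, then $s\ge\sqrt{2n/H^2}-c$.
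\end{prop}

\begin{proof}
Let $m$ be minimal with $h^0(mH)>n$. Then $m=\sqrt{2n/H^2}+O(1)$, and $n$ general points lie on a smooth curve $C\in|mH|$ of genus $g=n+O(\sqrt n)$. For some such $C$, the class $s\sum H_i-\sum_{i<j}\Delta_{ij}$ is therefore $\QQ$-effective on $C^n$. Let $N=\max(n,g+1)$, and add the pullbacks under all projections $C^N\to C^n$. We get a symmetric effective $\QQ$-divisor of class
\[
s\,\frac{N-1}{n-1}\sum H_i-\sum_{i<j}\Delta_{ij}.
\]
Pencils of degree $N$ cover $C^{(N)}$. Intersecting with one of them gives $s\frac{N-1}{n-1}mH^2\ge g+N-1$, which implies the claim.
\end{proof}

For the rest of the paper, assume that $K\equiv2\gamma H$ with $\gamma\in\QQ$, and put $y=s-\gamma$. Then $\OO(-a)$ for $a<y$, and $\OO(-b)[1]$ for $b>y$, are $\sigma_{s,\alpha'}$-stable for every $\alpha'>0$ \cite{AB}. For $\xi=(1,0,-n)$ we have
\begin{equation}\label{linewall}
\alpha^2=y^2H^2-2n,\qquad u_s(\OO(-m))=n+\big(\tfrac12m^2-my\big)H^2 .
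\end{equation}

\begin{lem}\label{square}
Let $T$ be the cokernel of an injective map $\OO(-b)^j\to\OO(-a)^j$, with $a<b$. Put $y=\frac12(a+b)$ and $\alpha_1=\frac12(b-a)\sqrt{H^2}$. Then $T$ is $\sigma_{s,\alpha'}$-semistable for $\alpha'\ge\alpha_1$. If $T$ is a line bundle on an integral curve, it is stable for $\alpha'>\alpha_1$.
\end{lem}

\begin{proof}
We have $d_T=0$. At $\alpha_1$, the sheaf $T$ is an extension of $\OO(-b)^j[1]$ by $\OO(-a)^j$, which are semistable of the same phase. Any subobject $F$ of $T$ is a sheaf, so
\[
d_F-\tfrac12\alpha'^2r_F\le d_F-\tfrac12\alpha_1^2r_F\le0 .
\]
The first inequality is strict if $r_F>0$ and $\alpha'>\alpha_1$. If $r_F=0$, then $F$ is a subsheaf of $T$. A proper nonzero subsheaf of a line bundle on an integral curve has finite colength, so it has $d_F<0$.
\end{proof}

\begin{theorem}\label{fail}
Let $X\subset\PP^3$ be smooth of degree $e\ge7$. Let $n=\frac12em(m+3)$ with $m\ge1$, and let $s_1=m+\frac12(e-1)$. There is a $Z\in X^{[n]}$ such that, for all rational $s$ slightly less than $s_1$, the sheaf $\cI_Z$ is $\sigma_s$-unstable and $Z\notin\BB(D_s)$.
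\end{theorem}

\begin{proof}
Here $H^2=e$ and $2\gamma=e-4$. At $s_1$ we have $y=m+\frac32$ and $\alpha=\frac32\sqrt e$. By \eqref{linewall}, $u_s(\OO(-m))=em(s_1-s)$.

Let $T$ be the cokernel of a general map $\OO(-m-2)^m\to\OO(-m-1)^m$. Matrices of corank two have codimension four, so $T$ is a line bundle on a smooth curve $C\in|mH|$. Its character is $\xi-\ch\OO(-m)$, so its degree is $-n$. Its inverse $\mathcal Ext^1(T,\OO(-m))$ is a quotient of $\OO(2)^m$ and has a nonzero section. Thus $T=\OO_C(-Z_0)$ for some $Z_0\in C^{(n)}$. By Lemma \ref{square}, $T$ is $\sigma_{s_1}$-stable. By openness, so is $\OO_C(-Z)$ for general $Z\in C^{(n)}$.

The genus of $C$ satisfies $g-1=\frac12em(m+e-4)\ge n$. So a general $Z$ also has $h^0(\OO_C(Z))=1$. The sequence
\[
0\to\OO(-m)\to\cI_Z\to\OO_C(-Z)\to0
\]
is a Jordan--H\"older filtration at $s_1$, and it destabilizes $\cI_Z$ for $s$ slightly less than $s_1$. An ideal sheaf with the same factors is torsion-free, so it is a nonsplit extension of them in the same order. Since $\Ext^1(\OO_C(-Z),\OO(-m))=H^0(\OO_C(Z))$ is one-dimensional, that ideal sheaf is $\cI_Z$. Hence $\{Z\}$ is a fiber of $\varphi:M^\circ\to M_{s_1}$.

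By (S3) and the proof of Theorem \ref{main}(b), some linear system in $|jD_{s_1}|$ defines a morphism near $Z$ for which $Z$ is isolated in its fiber. Blow up its base ideal to get $\pi:Y\to X^{[n]}$ and $\psi:Y\to\PP^N$. The first map in the Stein factorization of $\psi$ is an isomorphism over a neighborhood of the image of $Z$. Take $s'$ with $D_{s'}$ ample. For $i\gg0$, the class $\psi^*\OO(i)-\pi^*D_{s'}$ then has a multiple with a section that is nonzero at $Z$. Thus $Z\notin\BB(ijD_{s_1}-D_{s'})$. This last class is a positive multiple of $D_s$ for some $s<s_1$.
\end{proof}

\begin{theorem}\label{excess}
Let $X\subset\PP^3$ be smooth of degree $e\ge7$. Let $n>e$, and let $m$ be the largest integer with $em^2<n$. Define $s_1$ by $y=\frac n{em}+\frac m2$. For $s$ slightly greater than $s_1$, the stable locus of $M_s$ has dimension at least
\[
n+\tfrac12e(e-4)m(m-1)=\tfrac{e-2}2\,n-O(\sqrt n).
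\]
Moreover $\alpha(s_1)=\frac12\sqrt n+O(1)$.
\end{theorem}

\begin{proof}
By \eqref{linewall}, at $s_1$ we have $u_{s_1}(\OO(-m))=0$ and $\alpha=\sqrt e\,(\frac n{em}-\frac m2)>\frac12m\sqrt e$. This gives the last claim. Let $C$ be a smooth hyperplane section, with $g-1=\frac12e(e-3)$. Let $V$ be a stable bundle of rank $m$ on $C$, with degree chosen so that its character on $X$ is $\xi-\ch\OO(-m)$. Then $u_V=0$ and $t_V=m\sqrt e<2\alpha$.

We claim that $V$ is $\sigma_{s_1}$-stable. Otherwise there is an exact sequence $0\to F\to V\to G\to0$ of nonzero objects in which all quotients of $F$ have $u\ge0$ and all subobjects of $G$ have $u\le0$. If $r_F=0$, this contradicts the stability of the bundle $V$. If $r_F>0$, apply \eqref{bog} to the last slope Harder--Narasimhan factor of $F$ and to the first one of $\cH^{-1}(G)$. This gives $t_F\ge\alpha$ and $t_G\ge\alpha$, contradicting $t_V<2\alpha$.

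By (S1), the nonsplit extensions $0\to\OO(-m)\to E\to V\to0$ are $\sigma_s$-stable for $s$ slightly greater than $s_1$. The object $E$ determines $V$, and it determines the extension class up to a scalar. The bundles $V$ have $m^2(g-1)+1$ moduli, and
\[
\ext^1(V,\OO(-m))\ge-\chi(V,\OO(-m))=n-\tfrac12em(m+e-4).
\]
Adding these two numbers and subtracting one gives the bound.
\end{proof}

\section{Explicit Examples}\label{sec:ex}

Theorem A lets us read base loci off resolutions, as \cite{LLR} proposes for the plane. No interpolating bundle or dual curve has to be constructed. We keep the assumption $K\equiv2\gamma H$. In both examples $p_\xi=0$, so $\alpha_0$ depends only on $X$, $H$ and $r$.

\subsection*{Pure resolutions}
Suppose that $U\in M(\xi)$ has a resolution
\[
0\to\OO(-b)^j\to\OO(-a)^{j+r}\to U\to0,\qquad j\ge1,\quad (b-a)\sqrt{H^2}>2\alpha_0 .
\]
At $y=\frac12(a+b)$ we have $\alpha=\frac12(b-a)\sqrt{H^2}$, and both $\OO(-a)$ and $\OO(-b)[1]$ lie in $\cP_s$. So $U$ is semistable there. For slightly smaller $y$, it is destabilized by $\OO(-a)^{j+r}$. Theorem A and the monotonicity of $\BB(D_s)$ give
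\[
U\in\BB(D_s)\iff s<\gamma+\tfrac12(a+b).
\]
Take $r=1$, fix $b-a$, and let $j$ grow. The resulting determinantal schemes have length $n=\frac12j(j+1)(b-a)^2H^2$. Their walls have constant radius, and the subobject $\OO(-a)^{j+1}$ has rank of order $\sqrt n$.

\subsection*{Complete intersections}
Let $Z$ be any complete intersection of curves $C\in|aH|$ and $C'\in|bH|$, with $a\le b$ and $(b-\frac a2)\sqrt{H^2}>\alpha_0$. The Koszul resolution gives
\[
0\to\OO(-a)\to\cI_Z\to\OO_C(-b)\to0 .
\]
At $y=b+\frac a2$ we have $\alpha=(b-\frac a2)\sqrt{H^2}\ge\frac a2\sqrt{H^2}$. Both outer terms lie in $\cP_s$, by \eqref{linewall} and Lemma \ref{square}. For slightly smaller $y$, the subsheaf $\OO(-a)$ destabilizes $\cI_Z$. Therefore
\[
Z\in\BB\big(sH-\tfrac12B\big)\iff s<\gamma+b+\tfrac a2 .
\]
On the plane $\gamma=-\frac32$, and this is the threshold found in \cite{CH1}.

\begin{thebibliography}{ABCH}

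\bibitem[Al]{Al} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and Complex Singularities (Oslo, 1976).

\bibitem[AB]{AB} D. Arcara, A. Bertram, \emph{Bridgeland-stable moduli spaces for $K$-trivial surfaces}, J. Eur. Math. Soc. 15 (2013).

\bibitem[ABCH]{ABCH} D. Arcara, A. Bertram, I. Coskun, J. Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\PP^2$ and Bridgeland stability}, Adv. Math. 235 (2013).

\bibitem[BLM]{BLM} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry, P. Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem[BM1]{BM1} A. Bayer, E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).

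\bibitem[BM2]{BM2} A. Bayer, E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem[BHL]{BHL} B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf, X. Zhao, \emph{Nef cones of Hilbert schemes of points on surfaces}, Algebra Number Theory 10 (2016).

\bibitem[Br]{Br} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem[CH1]{CH1} I. Coskun, J. Huizenga, \emph{Interpolation, Bridgeland stability and monomial schemes in the plane}, J. Math. Pures Appl. 102 (2014).

\bibitem[CH2]{CH2} I. Coskun, J. Huizenga, \emph{The nef cone of the moduli space of sheaves and strong Bogomolov inequalities}, Israel J. Math. 226 (2018).

\bibitem[CHW]{CHW} I. Coskun, J. Huizenga, M. Woolf, \emph{The effective cone of the moduli space of sheaves on the plane}, J. Eur. Math. Soc. 19 (2017).

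\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ko]{Ko} A. Kouvidakis, \emph{Divisors on symmetric products of curves}, Trans. Amer. Math. Soc. 337 (1993).

\bibitem[LLR]{LLR} M. Leal, C. Lozano Huerta, T. Ryan, \emph{Minimal free resolutions of sheaves on the projective plane and the stable base locus decomposition of their moduli spaces}, arXiv:2110.15346.

\bibitem[LZ]{LZ} C. Li, X. Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, Geom. Topol. 23 (2019).

\bibitem[Li]{Li} M. Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem[Ma]{Ma} A. Maciocia, \emph{Computing the walls associated to Bridgeland stability conditions on projective surfaces}, Asian J. Math. 18 (2014).

\bibitem[MY]{MY} Y. Mizuno, T. Yoshida, \emph{Projectivity of Bridgeland moduli spaces}, arXiv:2612.36353.

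\bibitem[NTT]{NTT} H. Nuer, T. Tajakka, S. Tirabassi, \emph{Projectivity of Bridgeland moduli spaces on twisted varieties}, arXiv:2612.35369.

\bibitem[NY]{NY} H. Nuer, K. Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. 372 (2020).

\bibitem[Re]{Re} F. Rezaee, \emph{An interesting wall-crossing: failure of the wall-crossing/MMP correspondence}, arXiv:2011.15120.

\bibitem[Vi]{Vi} N. Vilches, \emph{Some examples of moduli spaces on surfaces via wall-crossing}, arXiv:2509.10269.

\bibitem[YY]{YY} S. Yanagida, K. Yoshioka, \emph{Bridgeland's stabilities on abelian surfaces}, Math. Z. 276 (2014).

\bibitem[Yu]{Yu} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.

\end{thebibliography}

\end{document}
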